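# The Bertsch parameter of the inverse-square Bose gas: Bogoliubov theory as an exact lower bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground-state energy of three-dimensional bosons with repulsion $Q/r^2$ is studied analytically in the thermodynamic limit. Scale invariance reduces the equation of state to one function, the Bertsch parameter $\xi(Q)$, known so far from Bogoliubov theory, the classical limit and Monte Carlo simulations. We prove that the Bogoliubov energy $-CQ^{5/3}$, $C=3.871\ldots$, is a lower bound on $\xi(Q)$ at every interaction strength, whatever the phase of the system. The proof combines the third-moment sum rule with a maximum principle in the strength and range of the potential. It does not assume condensation. A variational state gives $\xi(Q)\le -CQ^{5/3}(1+9Q/2)^{-2/3}$, so the constant is optimal. We show that the first correction to Bogoliubov theory is positive and exactly of order $Q^{8/3}$. Finally, we obtain a sharp inequality between the kinetic and interaction energies of an arbitrary many-body state.

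## 1. Introduction

Quantum gases without an intrinsic length have a very simple equation of state. At zero temperature their energy is fixed by the density $n$ up to a pure number, the Bertsch parameter. The best known example is the unitary Fermi gas. Astrakharchik, Kryuchkov, Kurbakov and Lozovik [1] pointed out that bosons with the pair potential $Q\hbar^2/(mr^2)$ obey the same scaling in a stable ground state. With the jellium background subtracted, $E/N=\xi(Q)\hbar^2n^{2/3}/m$. They derived the Bogoliubov approximation

$$\xi(Q)\approx-CQ^{5/3},\qquad C=\tfrac35\pi^{5/6}\,\Gamma(\tfrac13)\Gamma(\tfrac76)=3.871\ldots,$$

computed $\xi$ by diffusion Monte Carlo (DMC) for $0.1\le Q\le1000$, and summarized the data in a Padé approximant.

Turning a Bogoliubov calculation into an exact statement is difficult. For charged bosons, Foldy's law of 1961 [2] was established by the lower bound of Lieb and Solovej [3] and the upper bound of Solovej [4]. Its next term is known from perturbation theory [5]. Related theorems cover weak short-range potentials at high density [6], the dilute Bose gas [7] and, very recently, the dense electron gas [8]. All these results are asymptotic and give no control at a prescribed finite coupling. Numerical positivity ("bootstrap") methods do give such control, one parameter value at a time, for example in quantum Hall systems [9]. To our knowledge even the leading $Q^{5/3}$ law has not been proved for the inverse-square gas.

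The situation is better in classical physics. Mermin [10] showed that the Debye–Hückel energy bounds the energy of the one-component plasma from below at all couplings, starting from an inequality for the structure factor. A zero-temperature inequality for the structure factor follows from the third-moment sum rule of Puff [11] and was applied to helium by Mihara and Puff [12]. It involves the unknown kinetic energy and pair correlations, so it does not by itself bound the energy.

In the following we close this inequality for the inverse-square potential and obtain a quantum counterpart of Mermin's bound. We switch on the interaction from short to long wavelengths, an idea familiar from the hierarchical reference theory of liquids [13]. We then examine the point at which the desired bound would be violated most strongly, as in comparison arguments for Hamilton–Jacobi equations [14].

## 2. Inverse-square model in a periodic box

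We set $\hbar=m=n=1$ and place $N$ bosons in a periodic cube of volume $N$,

$$H=-\frac12\sum_i\nabla_i^2+\frac1N\sum_{i<j}\sum_{\mathbf q\ne0}\hat V(\mathbf q)\,e^{i\mathbf q\cdot(\mathbf x_i-\mathbf x_j)},\qquad \hat V(\mathbf q)=\frac{2\pi^2Q}{|\mathbf q|}.\tag{1}$$

Omitting $\mathbf q=0$ is the jellium subtraction. By Hardy's inequality, $H$ is a quadratic form on the Sobolev space $H^1$. We use the standard fact that the bosonic ground-state energy is also the lowest energy without any symmetry restriction [15].

For a given state, $t$ and $u$ denote the kinetic and potential energies per particle. The structure factor is $S_{\mathbf q}=\langle|\rho_{\mathbf q}|^2\rangle/N$, where $\rho_{\mathbf q}=\sum_je^{i\mathbf q\cdot\mathbf x_j}$. The symbol $\xi(Q)$ stands for any limit point of the ground-state energy per particle as $N\to\infty$.

We will prove that for every $Q>0$

$$\boxed{\;-CQ^{5/3}\;\le\;\xi(Q)\;\le\;-\frac{CQ^{5/3}}{(1+\frac92Q)^{2/3}}\;}\tag{2}$$

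and that there is a constant $c>0$ for which

$$\xi(Q)\ge-CQ^{5/3}+c\,Q^{8/3},\qquad 0<Q\le\tfrac32.\tag{3}$$

## 3. Bogoliubov theory

### 3.1. Short-range version of the potential

We embed the interaction in the family

$$V_\Lambda(r)=\frac Q{r^2}\left(\frac{\sin(\Lambda r/2)}{\Lambda r/2}\right)^2\ge0,\qquad \hat V_\Lambda(\mathbf q)=\frac{2\pi^2Q}{\Lambda}\,v(q),\qquad v(q)=\begin{cases}2-q,&q\le1,\\1/q,&q\ge1.\end{cases}\tag{4}$$

Bold letters denote physical momenta, while $q=|\mathbf q|/\Lambda$ and $k=|\mathbf k|/\Lambda$. The original model is $\Lambda=0$. With $x_+=\max(x,0)$,

$$\Lambda\partial_\Lambda\hat V_\Lambda=-\frac{4\pi^2Q}{\Lambda}(1-q)_+ .\tag{5}$$

Thus for $\Lambda<M$ the difference $\hat V_\Lambda-\hat V_M$ is positive for $|\mathbf q|<M$ and zero beyond. We write $e_N(Q,\Lambda)$ for the ground-state energy per particle with the potential (4), and define $w=\langle\Lambda\partial_\Lambda H\rangle/N$.

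### 3.2. Energy and structure factor

The Bogoliubov frequency and energy are

$$\omega_{\mathbf k}^2=\tfrac14|\mathbf k|^4+|\mathbf k|^2\hat V_\Lambda,\qquad e_B(Q,\Lambda)=\frac12\int\frac{d^3\mathbf k}{(2\pi)^3}\left(\omega_{\mathbf k}-\tfrac12|\mathbf k|^2-\hat V_\Lambda\right).$$

They serve only as comparison functions. Put $k_0^3=8\pi^2Q$ and $a=k_0^3/\Lambda^3$. The Bogoliubov structure factor $|\mathbf q|^2/(2\omega_{\mathbf q})$ is

$$S_B(q)=\left(1+\frac{a\,v(q)}{q^2}\right)^{-1/2},\qquad \sigma=1-S_B,\qquad\sigma_1=\sigma(1).$$

The function $\sigma$ decreases with $q$, whereas $q^2\sigma/v=aS_B^2/(1+S_B)$ increases. Hence

$$q^2\sigma\le\sigma_1(2-q)\quad(q\le1),\qquad\sigma\ge\sigma_1q^{-3}\quad(q\ge1).\tag{6}$$

Integrals without limits run over $[0,\infty)$. Direct substitution gives

$$e_B=-\frac{4\pi^2Q^2}{\Lambda}\int\frac{v^2S_B^2}{(1+S_B)^2}\,dq,\tag{7}$$

$$u_B\equiv Q\partial_Qe_B=-\frac{Q\Lambda^2}2\int v\,\sigma q^2dq,\qquad w_B\equiv\Lambda\partial_\Lambda e_B=Q\Lambda^2\int(1-q)_+\sigma q^2dq.\tag{8}$$

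The scaling $e_B(\lambda^3Q,\lambda\Lambda)=\lambda^5e_B(Q,\Lambda)$ implies $5e_B=3u_B+w_B$. Therefore

$$2e_B-\tfrac{16}{15}(u_B+w_B)=-Q\Lambda^2B,\qquad B=\int_0^1\left(\tfrac45-\tfrac{11}{15}q\right)\sigma q^2dq+\tfrac1{15}\int_1^\infty q\sigma\,dq>0.\tag{9}$$

For $\Lambda=0$ the structure factor is $S_0(p)=(1+p^{-3})^{-1/2}$, with $p=|\mathbf q|/k_0$. The substitution $y=p^3$ gives

$$J\equiv\int p(1-S_0)\,dp=\frac{\Gamma(\frac13)\Gamma(\frac76)}{2\sqrt\pi}=0.70109\ldots,\qquad\int p\,(S_0^{-1}-1)\,dp=3J.\tag{10}$$

The potential and kinetic energies are $-\frac12JQk_0^2$ and $\frac15JQk_0^2$. Their sum is $-CQ^{5/3}$ and the depletion is $Q/3$, as found in Ref. [1].

## 4. Classical limit

Strong interactions are handled by an Onsager-type splitting [16], $V_\Lambda=V_M+(V_\Lambda-V_M)$ with $M\ge\Lambda$. The first part is nonnegative in coordinate space, so it contributes at least $-\hat V_M(0)/2$ to $u$. The second part is nonnegative in momentum space, where $S_{\mathbf q}\ge0$. Every state therefore satisfies

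$$u\ge-\frac{2\pi^2Q}{M}-\frac Q{24}(M^2-\Lambda^2)-o(1).\tag{11}$$

Here $o(1)$ is the error of a Riemann sum. It is absent for $M=\Lambda$ and uniform for $\Lambda$ in compact subsets of $(0,M]$.

At $\Lambda=0$ the best choice is $M_*=(24\pi^2)^{1/3}$, which gives

$$\xi(Q)\ge-C_{\rm cl}Q,\qquad C_{\rm cl}=3\pi^2/M_*=4.785\ldots\tag{12}$$

Since $C(3/2)^{2/3}>5>C_{\rm cl}$, this proves the lower bound in (2) for $Q\ge3/2$.

We need the same comparison at $Q=3/2$ for all $\Lambda$. Let $\Delta(\Lambda)$ be the limit of the right side of (11) with $M=\max(\Lambda,M_*)$, minus $e_B$. We have just seen that $\Delta(0)>0$. For $\Lambda\le M_*$, Eq. (8) and $\sigma\le1$ give $\Lambda\Delta'=Q\Lambda^2/12-w_B\ge0$. For $\Lambda\ge M_*$, the product $\Lambda\Delta$ increases by (7), because $S_B(q)$ increases with $\Lambda$. Thus

$$\Delta(\Lambda)\ge\Delta(0)\min(1,M_*/\Lambda).\tag{13}$$

## 5. Sum rules

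### 5.1. Bound on the structure factor

Let $\Psi$ be the ground state for $Q,\Lambda>0$, with energy $E$, and define the moments

$$m_j=N^{-1}\langle\rho_{\mathbf k}\Psi,(H-E)^j\rho_{\mathbf k}\Psi\rangle.$$

Then $m_0=S_{\mathbf k}$ and $m_1=|\mathbf k|^2/2$. The third moment is the double commutator $\langle[j^\dagger,[H,j]]\rangle/(2N)$ with $j=[H,\rho_{\mathbf k}]$. For smooth potentials it equals [11]

$$\Omega^2(\mathbf k)\equiv\frac{m_3}{m_1}=\frac{|\mathbf k|^4}4+3\langle(\mathbf k\cdot\mathbf p_1)^2\rangle+\int F_{\mathbf k}\,dg_N,\qquad F_{\mathbf k}(\mathbf x)=(1-\cos\mathbf k\cdot\mathbf x)(\hat{\mathbf k}\cdot\nabla)^2V_\Lambda(\mathbf x).\tag{14}$$

Here $g_N$ is the pair measure $N^{-1}\sum_{i\ne j}\langle\delta(\mathbf x-\mathbf x_i+\mathbf x_j)\rangle$, extended periodically to all space.

The polynomial $(x-\omega)^2(x+2\omega)=x^3-3\omega^2x+2\omega^3$ is nonnegative for $x\ge0$. Integrating it against the spectral measure, with $\omega=\omega_{\mathbf k}$, gives a linear form of the Mihara–Puff bound,

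$$S_{\mathbf k}\ge S_B-\frac{2S_B^3}{|\mathbf k|^4}\left[\Omega^2(\mathbf k)-\omega_{\mathbf k}^2\right].\tag{15}$$

The inequality also holds for the singular potential (4), with $\Omega^2$ defined by the right side of (14). To see this, replace $r^{-2}$ by $(r^2+\ell^2)^{-1}$ and let $\ell\to0$ at fixed $N$. The quadratic forms increase to that of $H$, so the ground states converge in $H^1$. Near the origin $|F_{\mathbf k}|\le\mathrm{const}/r^2$ uniformly in $\ell$. Hardy's inequality then allows passage to the limit in (14) and (15).

### 5.2. Angular kernel

Averaged over directions of $\mathbf k$, the Fourier transform of $F_{\mathbf k}$ is $|\mathbf k|^2(2\pi^2Q/\Lambda)\kappa_v(k,q)$. For a radial function $f$, the kernel $k^2\kappa_f$ is the spherical average of the change in $f(|\mathbf p|)(\hat{\mathbf k}\cdot\mathbf p)^2$ when $\mathbf p$ is shifted by $k\hat{\mathbf k}$ from the sphere $|\mathbf p|=q$. Explicitly,

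$$\kappa_f(k,q)=\frac1{8k^5q}\int_{|k-q|}^{k+q}(p^2+k^2-q^2)^2f(p)\,p\,dp-\frac{q^2f(q)}{3k^2}.\tag{16}$$

With $x=q/k$, elementary integration gives $\kappa_1=1$ and

$$\kappa_{1/p}=\frac{7-(1-x)_+^3(7+6x+2x^2)}{15q},\tag{17}$$

$$\kappa_p=\begin{cases}\frac{26}{15}q+\frac{23}{105}k^2/q,&k\le q,\\[2pt]k\left(1+\frac43x^2-\frac13x^3-\frac1{15}x^4+\frac2{105}x^6\right),&k\ge q.\end{cases}\tag{18}$$

Equation (16) shows that if $f\le h$ everywhere and $f(q)=h(q)$, then $\kappa_f(k,q)\le\kappa_h(k,q)$.

We separate the part of $\kappa_v$ that reproduces $u$ and $w$ by writing

$$\kappa_v(k,q)=\tfrac7{15}v(q)+\tfrac{16}{15}(1-q)_+-R(k,q).\tag{19}$$

The remainder $R$ is continuous in $q$. By (17) it vanishes for $q\ge k+1$. It has four further properties.

**(i) Positivity.** We have $v(p)=\int_0^12\lambda\,d\lambda/\max(p,\lambda)$. Compare $1/\max(p,\lambda)$ with $1/\lambda$ when $q\le\lambda$, and with $1/p$ when $q\ge\lambda$. Its kernel is at most $1/\lambda$ and $7/(15q)$, respectively. Integration over $\lambda$ gives $\kappa_v\le2-\frac{23}{15}q$ for $q\le1$ and $\kappa_v\le7/(15q)$ for $q\ge1$. This is the statement $R\ge0$.

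**(ii) Second moment.** Write $v=1/p-\phi$ with $\phi=(1-p)_+^2/p$. Translation invariance of the volume integral gives $\int\kappa_\phi q^2dq=0$. Equation (17) gives $\int(\frac7{15q}-\kappa_{1/p})q^2dq=\frac{13}{420}k^2$. Since $\int\phi q^2dq=\int(1-q)_+q^2dq=\frac1{12}$,

$$\int R\,q^2dq=\tfrac{13}{420}k^2+\tfrac1{20}.\tag{20}$$

**(iii) Concave majorant.** Comparing $v$ with $2-p\le v$ yields

$$R\le R_1\equiv\kappa_p-\tfrac{23}{15}q\qquad(q\le1).\tag{21}$$

The function $R_1$ is increasing and concave in $k^2$. Indeed, its derivative with respect to $k^2$ is $23/(105q)$ for $k\le q$. For $k\ge q$ it continues continuously as

$$\frac1{2q}\left(x-\tfrac43x^3+\tfrac23x^4+\tfrac15x^5-\tfrac2{21}x^7\right).$$

The bracket vanishes at $x=0$ and has $x$-derivative $\frac13(1-x)^3(3+9x+6x^2+2x^3)\ge0$.

**(iv) Zeroth moment.** Equation (18) gives $\kappa_p\le q+\max(k,q)$, so $R_1\le\frac7{15}q+(k-q)_+$. Hence

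$$\int R\,dq\le\int Rq^2dq+\int_0^1(1-q^2)R_1\,dq\le\tfrac{223}{420}k^2+\tfrac16.\tag{22}$$

### 5.3. Thermodynamic limit

Consider ground states with parameters $(Q_N,\Lambda_N)\to(Q,\Lambda)$, where $Q,\Lambda>0$. All constants below are independent of $N$.

A constant trial function gives $u\le e_N\le0$. It follows that $\int V_\Lambda\,dg_N\le\hat V_\Lambda(0)$ and that $t$ is bounded. The first bound controls $\int r^{-2}dg_N$ over $r\le1/\Lambda$.

Divide the box into equal cubes of diameter between $1/(2\Lambda)$ and $1/\Lambda$, with occupation numbers $n_\alpha$. Then $\sum_\alpha\langle n_\alpha^2\rangle\le\mathrm{const}\cdot N$. By the Cauchy–Schwarz inequality, $g_N$ has uniformly bounded mass in every unit ball. Consequently

$$\int\min(r^{-2},r^{-7/2})\,dg_N\le\mathrm{const}.$$

The second derivatives of $V_\Lambda$ are bounded by $\mathrm{const}/r^4$. On compact sets of nonzero momenta this gives

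$$|F_{\mathbf k}-F_{\mathbf k'}|\le\mathrm{const}\,|\mathbf k-\mathbf k'|^{1/2}\min(r^{-2},r^{-7/2}).$$

Thus the right side of (14), extended to continuous $\mathbf k$, is bounded and equicontinuous on such sets.

The splitting of Section 4, together with $u\le0$, also bounds $N^{-1}\sum_{0<|\mathbf q|\le M}S_{\mathbf q}$ for each $M$. Along a subsequence, therefore, $e_N,t,u,w$ converge to limits $e,t,u,w$. There is also a signed measure $s$ on $[0,\infty)$ such that

$$\frac{2\pi^2}{N\Lambda_N^3}\sum_{\mathbf q\ne0}\eta(|\mathbf q|/\Lambda_N)(1-S_{\mathbf q})\longrightarrow\int\eta\,ds$$

for all continuous $\eta$ of compact support. Positivity of $S_{\mathbf q}$ and Eq. (5) give

$$ds\le q^2dq,\qquad w=Q\Lambda^2\int(1-q)_+\,ds.\tag{23}$$

Multiply (15) by a nonnegative radial test function supported away from the origin and sum over $\mathbf k$. By equicontinuity, the sum on the right can be replaced by an integral. Only the directional average of $\Omega^2$ remains, so no isotropy of the state is needed.

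We evaluate this average with (19). Its first term is a multiple of the potential itself. The other two have compact support in momentum space, so Poisson summation applies to them. The zero mode contributes $(1-1/N)|\mathbf k|^2\hat V_\Lambda(\mathbf k)$, because $\kappa_v(k,0)=v(k)$. In the limit,

$$\frac{\overline{\Omega^2}-\omega_{\mathbf k}^2}{|\mathbf k|^2}=2t+\tfrac{14}{15}u-\tfrac{16}{15}w+Q\Lambda^2\int R\,ds\equiv Q\Lambda^2\vartheta(k).$$

Using $t=e-u$, we arrive at the pair of relations

$$\vartheta(k)=\frac{2e-\frac{16}{15}(u+w)}{Q\Lambda^2}+\int R(k,q)\,ds(q),\tag{24}$$

$$ds\le\left(q^2\sigma+2QS_B^3\,\vartheta(q)\right)dq.\tag{25}$$

Inequality (25) is obtained on $q>0$. A possible atom of $s$ at the origin is nonpositive by (23) and can be dropped in upper bounds.

## 6. Lower bound on the energy

### 6.1. Point of strongest violation

To prove (3) we add to the Bogoliubov energy the small term

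$$G(Q,\Lambda)=\frac{\varepsilon Q^2k_0^3}{(k_0^9+\Lambda^9)^{1/9}}.$$

It satisfies

$$\Lambda\partial_\Lambda G=-\varepsilon Q^2\Lambda^2\frac{a}{(1+a^3)^{10/9}},\qquad(Q\partial_Q+\Lambda\partial_\Lambda)G\ge2G.\tag{26}$$

By (13) we can take $\varepsilon>0$ so small that $G\le\Delta/2$ at $Q=3/2$ for all $\Lambda$. One more condition on $\varepsilon$ is imposed in Section 6.4.

Fix $\Lambda_0>0$ and consider

$$D_N=e_N-e_B-G,\qquad0<Q\le\tfrac32,\quad\Lambda\ge\Lambda_0.$$

We claim that $\liminf_N\inf D_N\ge0$. Suppose instead that $\inf D_N\le-\delta<0$ along a subsequence.

Equation (11) with $M=\Lambda$ gives $D_N\ge-\mathrm{const}\,Q/\Lambda$. The function $e_N$ is continuous, being concave in $Q$ and locally Lipschitz in $\Lambda$. The infimum is therefore attained at points $(Q_N,\Lambda_N)$ that stay away from $Q=0$ and $\Lambda=\infty$. By (13), $Q_N<3/2$ for large $N$. We pass to a subsequence as in Section 5.3.

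Freeze the ground state at the minimizing point and vary the parameters in $\langle H\rangle/N$. The resulting differentiable function lies above $e_N$ and touches it there. After subtraction of $e_B+G$ it also has a minimum at that point. In the limit this gives

$$e\le e_B+G,\qquad u=u_B+Q\partial_QG,\qquad w\ge w_B+\Lambda\partial_\Lambda G.\tag{27}$$

The last relation is an inequality because the minimum may lie at $\Lambda_0$.

Inserting (27) in (24) and using (9) and (26), we find

$$\vartheta(k)\le\int R\,ds-B.\tag{28}$$

The last relation in (27) also reads

$$\int(1-q)_+(ds-\sigma q^2dq)\ge-\frac{\varepsilon Qa}{(1+a^3)^{10/9}}.\tag{29}$$

The unknown energies have dropped out. We now show that (23), (25), (28) and (29) are incompatible.

### 6.2. Bogoliubov estimate

First evaluate the right side of (28) with the Bogoliubov structure factor,

$$\vartheta_B(k)=\int R\,\sigma q^2dq-B.$$

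Since $\sigma$ decreases, properties (i)–(iii) give

$$\vartheta_B(k)\le P(k^2)\equiv\sigma_1\left(\tfrac{13}{420}k^2+\tfrac1{20}\right)+\int_0^1(\sigma-\sigma_1)R_1\,q^2dq-B.$$

The function $P$ is increasing and concave, so it suffices to estimate it at one point. We take $k=9/10$. By (6) and (9),

$$P(0.81)\le\sigma_1\left(\tfrac{13}{420}\cdot0.81+\tfrac1{20}-\tfrac1{12}-\tfrac1{15}\right)+\int_0^1(\sigma-\sigma_1)\,b(q)\,q^2dq,$$

where $b(q)=\kappa_p(0.9,q)-\frac45(1+q)$.

We claim that $b(q)\le(q-\frac13)^2$. For $q\le0.9$, drop the last two terms in the second line of (18), whose sum is nonpositive. This gives

$$(q-\tfrac13)^2-b\ge\tfrac1{90}+q\left(\tfrac2{15}-\tfrac{13}{27}q+\tfrac{100}{243}q^2\right)\ge\tfrac1{90}-\tfrac3{400}>0.$$

For $0.9\le q\le1$, the first line of (18) gives $b(q)\le b(1)<0.32<(q-\frac13)^2$.

By (6), $(\sigma-\sigma_1)q^2\le\sigma_1(2-q-q^2)$ on $[0,1]$. Also $\int_0^1(2-q-q^2)(q-\frac13)^2dq=\frac{37}{540}$. Hence

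$$P(0.81)\le\sigma_1\left(\tfrac{13}{420}\cdot0.81-\tfrac1{10}+\tfrac{37}{540}\right)<-\frac{\sigma_1}{160}.$$

The tangent at this point, with slope $\Theta=P'(0.81)>0$, yields

$$\vartheta_B(k)\le\Theta\,(k^2-0.81)-\frac{\sigma_1}{160}\qquad\text{for all }k>0.\tag{30}$$

### 6.3. Self-consistent estimate

Next we account for the difference between the true and the Bogoliubov structure factors. Put

$$X=\tfrac{140}{127}\Theta,\qquad\bar\vartheta(k)=X\left(k^2-\tfrac47\right)-\frac{\sigma_1}{160}.$$

Let $Y\ge0$ be the smallest number for which $\vartheta(k)\le\bar\vartheta(k)+Y(k^2+\frac12)$ for all $k>0$. It is finite, since (20), (23) and (28) imply $\vartheta\le\frac{13}{420}k^2+\frac1{20}$.

Insert this bound in (25), and the result in (28). Using $R\ge0$, $2QS_B^3\le3$ and $\bar\vartheta(q)\le Xq^2$, we get

$$\vartheta(k)\le\vartheta_B(k)+3X\int Rq^2dq+3Y\int R\left(q^2+\tfrac12\right)dq.$$

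By (20) and (30), the first two terms are together at most

$$X\left[k^2-\left(\tfrac{127}{140}\cdot0.81-\tfrac3{20}\right)\right]-\frac{\sigma_1}{160}\le\bar\vartheta(k),$$

because the number in parentheses is $0.584\ldots>4/7$. By (20) and (22), the third term is at most

$$Y\left(\tfrac{747}{840}k^2+\tfrac25\right)\le0.9\,Y\left(k^2+\tfrac12\right).$$

Minimality of $Y$ forces $Y\le0.9\,Y$. Hence $Y=0$ and $\vartheta\le\bar\vartheta$.

### 6.4. Completion of the proof

On $0<q<1$ the function $S_B^3q^{-9/2}=[q^3+aq(2-q)]^{-3/2}$ decreases. The mean of $q^2$ with weight $(1-q)S_B^3$ on this interval is therefore at most its mean with weight $(1-q)q^{9/2}$. The latter is $143/255<4/7$.

The term proportional to $X$ in $\bar\vartheta$ thus contributes negatively, and (25) gives

$$\int(1-q)_+(ds-\sigma q^2dq)\le-\frac{Q\sigma_1}{80}\int_0^1(1-q)S_B^3\,dq\le-\frac{Qa}{3200\,(1+a)(1+2a)^{3/2}}.\tag{31}$$

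In the last step we used $\sigma_1\ge a/[2(1+a)]$ and $S_B\ge q/\sqrt{1+2a}$ for $q\le1$.

The function $(1+a)(1+2a)^{3/2}(1+a^3)^{-10/9}$ is bounded on $a>0$. Consequently (31) contradicts (29) once $\varepsilon$ is below a numerical constant, independent of $Q$, $\Lambda$ and $\Lambda_0$. This proves the claim of Section 6.1.

It remains to remove the cutoff. Positivity of $S_{\mathbf q}$ gives

$$e_N(Q,0)\ge e_N(Q,\Lambda_0)-Q\Lambda_0^2/24-o(1).$$

Letting $N\to\infty$ and then $\Lambda_0\to0$, we obtain (3) with $c=(8\pi^2)^{2/3}\varepsilon$. Together with (12), this proves the lower bound in (2) for every $Q$.

## 7. Variational upper bound

We use a pair state of the kind introduced for charged bosons by Girardeau [17] and used in Ref. [4]. Its zero mode is a coherent state of density $n_0$. The other modes are squeezed, with

$$\gamma_{\mathbf k}=\langle a_{\mathbf k}^\dagger a_{\mathbf k}\rangle=\frac{(1-S)^2}{4S},\qquad\alpha_{\mathbf k}=\langle a_{\mathbf k}a_{-\mathbf k}\rangle=-\frac{1-S^2}{4S}.$$

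We choose $S=S_0(|\mathbf k|/k_1)$ with $k_1^3=8\pi^2Q'$, where $Q'<3$ is a variational parameter. Unit density requires $n_0=1-Q'/3$. Wick's theorem gives the energy density

$$\mathcal E=\int\frac{d^3\mathbf k}{(2\pi)^3}\left[\frac{|\mathbf k|^2}2\gamma_{\mathbf k}+n_0\hat V(\mathbf k)(\gamma_{\mathbf k}+\alpha_{\mathbf k})\right]+\frac12\iint\frac{d^3\mathbf k\,d^3\mathbf q}{(2\pi)^6}\hat V(\mathbf k-\mathbf q)(\gamma_{\mathbf k}\gamma_{\mathbf q}+\alpha_{\mathbf k}\alpha_{\mathbf q}).$$

The state has no fixed particle number, but $\xi\le\mathcal E$ nevertheless. To check this, set $S=1$ outside a compact shell and choose $n_0$ so that the mean density is $1-\delta$. The number operator divided by $N$ then converges to $1-\delta$ in mean square.

Let $E(N')$ be the ground-state energy of $N'$ particles in the same box. Adding particles in the constant orbital costs no energy, so $E(N')\ge E(N)$ for $N'\le N$. Section 4 gives $E(N')\ge-\mathrm{const}\,(N'+N'^2/N)$, so the sectors $N'>N$ contribute at least $-o(N)$. Since $E(N)\le0$, the trial energy is at least $E(N)-o(N)$. We then take $N\to\infty$, let $\delta\to0$ and remove the shell restriction.

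To evaluate $\mathcal E$, use $\gamma\pm\alpha=(S^{\pm1}-1)/2$. The angular average of $1/|\mathbf k-\mathbf q|$ is $1/\max(|\mathbf k|,|\mathbf q|)$. The result is

$$\mathcal E=k_1^2\left[\tfrac15JQ'-\tfrac12JQ+QQ'\left(\tfrac16J+\tfrac14\int(f_1^2+f_2^2)\,dy\right)\right],\tag{32}$$

where

$$f_1(y)=\int_y^\infty p(1-S_0)\,dp,\qquad f_2(y)=\int_y^\infty p\,(S_0^{-1}-1)\,dp.$$

Both $1-S_0$ and $S_0^{-1}-1$ are at most $1/(2p^3)$, so $f_1,f_2\le1/(2y)$. Together with $f_1\le J$, this gives $\int f_1^2dy\le J$.

From (10) and $S_0^{-1}\ge p^{-3/2}$ we also have $f_2\le3J-2\sqrt y+y^2/2$. Using this for $y\le0.64$ and $1/(2y)$ beyond gives $\int f_2^2dy<0.85+0.40$.

The coefficient of $QQ'$ in the square bracket of (32) is therefore below $0.61<\frac9{10}J$. With $Q'=Q/(1+\frac92Q)$ we find

$$\mathcal E\le-\tfrac3{10}JQk_1^2=-CQ\,Q'^{2/3},$$

which is the upper bound in (2).

## 8. Results

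### 8.1. Thermodynamic properties

Equations (2) and (3) confine the correction to Bogoliubov theory to

$$c\,Q^{8/3}\le\xi(Q)+CQ^{5/3}\le3C\,Q^{8/3},\qquad0<Q\le\tfrac32.\tag{33}$$

The $Q^{5/3}$ law is thus exact at weak coupling, and the sign and exponent of the next term are determined.

Concavity of the energy in $Q$, applied at $Q(1\pm\sqrt Q)$, gives $u=-\frac53CQ^{5/3}[1+O(\sqrt Q)]$. This proves the limit $t/|u|\to2/5$ predicted in Ref. [1].

For stronger interactions, apply (2) to a part $Q_c=(3C_{\rm cl}/5C)^{3/2}<0.64$ of the coupling and (11) to the rest. This yields

$$\xi(Q)\ge-4.786\,Q+1.22,\qquad Q\ge0.64.\tag{34}$$

The slope is within 6% of the fcc value $-4.5372$ reported in Ref. [1].

The Padé approximant of Ref. [1] expands as $-CQ^{5/3}(1+2.8\,Q^{2/3}+\dots)$. By (33), its first correction has the wrong sign and the wrong exponent. With the published coefficients it falls below the exact lower bound for $Q\lesssim0.04$, which is outside the simulated range. Table 1 compares it with the bounds.

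**Table 1.** Bounds on $\xi(Q)/Q$ from (2) and (34), rounded outwards, and the fit of Ref. [1].

| $Q$ | Lower bound | Upper bound | Padé fit |
|---|---|---|---|
| 0.001 | −0.03872 | −0.03859 | −0.0395 |
| 0.01 | −0.1797 | −0.1744 | −0.186 |
| 0.1 | −0.834 | −0.650 | −0.77 |
| 1 | −3.57 | −1.24 | −2.12 |

### 8.2. Universal inequality

Since the lower bound holds at all couplings, it constrains states other than the ground state. Take any sequence of pure or mixed states in the periodic box, with any statistics. Suppose that their kinetic energy per particle tends to $t$ and their interaction energy per particle tends to $-QW$, with $W>0$.

Then $t-QW\ge-CQ^{5/3}$ for every $Q$. Optimizing over $Q$ and restoring the density gives

$$t\ge\frac25\left(\frac3{5C}\right)^{3/2}\frac{W^{5/2}}n.\tag{35}$$

The constant, $0.0244\ldots$, is optimal, because a larger one would contradict the upper bound in (2) as $Q\to0$. Equation (35) gives the least kinetic energy needed to create a correlation hole of a given strength, and it is asymptotically attained as $W/n^{2/3}\to0$.

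### 8.3. Comparison with charged bosons

The argument depends on the exponent of the potential. For $V\propto r^{-\nu}$, the long-wavelength correction to the third moment is $2t+\nu(3\nu+1)u/15$. With the Bogoliubov ratio $t=-\nu u/5$ it becomes $\nu(3\nu-5)u/15$, where $u<0$. This is negative for $\nu=2$, which is the sign used in Section 6. It is positive for $\nu=1$, so the present proof does not apply to Coulomb charges.

## 9. Conclusions

We have shown that the Bogoliubov energy of the three-dimensional inverse-square Bose gas is a lower bound on the exact energy at every interaction strength, in the gas and in the solid alike. An explicit upper bound shows that the constant is sharp and that Bogoliubov theory has relative error at most $3Q$ at weak coupling. The first correction is positive and of order $Q^{8/3}$, which any interpolation formula for the Bertsch parameter must respect.

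We have not determined the coefficient of this correction, and the value of $c$ supplied by the proof is very small. For $Q\gtrsim1$ the two bounds are far apart, so DMC remains the quantitative source there. In particular, the bounds do not locate the gas–solid transition.
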